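\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lm}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ha}{H}
\DeclareMathOperator{\PW}{PW}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Real}{Re}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}

\title[Nehari's theorem for $S^p$, $p<4$]{Nehari's Theorem for $S^p$, $p<4$, and Reverse Decoupling on Paley-Wiener Spaces of Convex Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Omega\subset\R^n$ be a convex set without affine lines which is strongly convex, a cone, or semialgebraic. We prove that every Hankel operator in the Schatten class $S^p(\PW(\Omega))$, $p<4$, is generated by a bounded symbol. For the ball, the exponent $4$ cannot be raised in any dimension $n\geq2$. We also extend Helson's inequality and the weak factorization of $\PW^1$ to all exponents $q>4/3$, and we find the exact range $q>1$ of Helson's inequality for the ball in $\R^3$. The main tool is a reverse decoupling inequality in $L^r$, valid for every $0<r\leq2$ and every convex body.
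\end{abstract}

\maketitle

\section{Introduction}
Let $\Omega\subset\R^n$ be an open convex set that contains no affine line. Its Paley-Wiener spaces are
$$\PW^p(\Omega)=\{f\in L^p(\R^n):\supp\hat f\subset\overline\Omega\},\qquad \PW(\Omega)=\PW^2(\Omega),$$
and a distribution $\widehat\phi$ on $2\Omega$ generates the Hankel operator
$$\widehat{\Ha_\phi f}(\xi)=\int_\Omega\widehat\phi(\xi+\zeta)\hat f(\zeta)\,d\zeta,\qquad \xi\in\Omega,$$
on $\PW(\Omega)$. Bounded symbols give bounded operators, and Z. Nehari \cite{Nehari} proved the converse for $\Omega=\R_+$. The converse fails for the disc \cite{BrP}, and for every bounded $\Omega$ other than a polytope \cite{BamFail}. In view of H. Helson's work on the polydisc \cite{Helson}, this led to the following question, raised for $p=2$ in \cite{BrP} and in general in \cite{BamJFA}: for which $p$ does every Hankel operator in $S^p(\PW(\Omega))$ have a bounded symbol?

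For $\Omega=\R^n_+$ every $p<\infty$ has this property \cite{BPBMO,LW}. For curved domains the positive results in the literature stop at $p=2$, which was obtained for the ball by Bampouras and Perfekt \cite{BPFourier} and for all $\Omega$ by Bampouras \cite{Bam}. In the other direction, the property fails for $p>4$ when $n\geq2$ and $\Omega$ is \emph{strongly convex}, that is, bounded with a $C^2$ boundary of positive curvature \cite{BamJFA}. Our main result shows that $4$ is the critical exponent.

\begin{theo}\label{nehari}
Let $\Omega$ be strongly convex, a cone, or semialgebraic, and let $1\leq p<4$. Then every $\Ha_\phi\in S^p(\PW(\Omega))$ is generated by a symbol $\widetilde\phi$ with $\|\widetilde\phi\|_{L^\infty}\leq C(\Omega,p)\|\Ha_\phi\|_{S^p}$.
\end{theo}

The Hilbert-Schmidt case in \cite{Bam} comes from the case $q=2$ of Helson's inequality
\begin{equation}\label{helsonq}
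\int_\Omega\frac{|\hat f(\xi)|^q}{\omega_\Omega(\xi)}\,d\xi\leq C\|f\|_{L^1}^q,\qquad f\in\PW^1(\Omega),
\end{equation}
where $\omega_\Omega(\xi)$ is the measure of $\Omega\cap(2\xi-\Omega)$. For the ball, \eqref{helsonq} fails at $q=1$, and its validity for all $q>1$ would imply that Kakeya sets have full Minkowski dimension, by H\"older's inequality and \cite[Theorems 1.4 and 1.5]{BPFourier}. We prove an implication in the opposite direction, starting from the following weak form of the Kakeya maximal conjecture.

\smallskip\noindent
(K) \emph{For every $\epsilon>0$ there is $b>0$ such that $|Y|\geq b^{-1}\delta^\epsilon\alpha^b\sum_T|T|$ whenever the $T\subset\R^n$ are $\delta$-tubes of length one with $\delta$-separated directions and $|Y\cap T|\geq\alpha|T|$ for all $T$.}
\smallskip

For $n=3$, (K) is a theorem of Wang and Zahl \cite[Theorem 1.2]{WZ}. (It is stated there for tubes in a fixed ball, and the general case follows by cutting $\R^3$ into cubes.)

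\begin{theo}\label{helson}
\begin{enumerate}
\item For $\Omega$ as in Theorem \ref{nehari}, \eqref{helsonq} holds for all $q>4/3$.
\item If $\Omega$ is strongly convex and \textup{(K)} holds in $\R^n$, then \eqref{helsonq} holds for all $q>1$. In particular, for the ball in $\R^3$ it holds for $q>1$ and fails for $q=1$.
\item For every bounded convex $\Omega$, $q>4/3$ and $d<1$, \eqref{helsonq} holds with $\omega_\Omega^d$ in place of $\omega_\Omega$.
\end{enumerate}
\end{theo}

Theorem \ref{nehari} can also be read as a weak factorization. Here $\mathcal W_q(\Omega)$ is the weak product space of \cite[Section 5]{Bam}.

\begin{cor}\label{factor}
Let $\Omega$ be as in Theorem \ref{nehari} and let $4/3<q<\infty$. For every $f\in\PW^1(2\Omega)$ there are orthogonal sequences $f_j,g_j$ in $\PW(\Omega)$ with
$$f=\sum_jf_jg_j\ \text{ in }\mathcal W_q(\Omega),\qquad\sum_j(\|f_j\|_{L^2}\|g_j\|_{L^2})^q\leq C\|f\|_{L^1}^q.$$
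\end{cor}

These results rest on an inequality which holds for all convex bodies. Let $f_\xi$ be the smooth Fourier restrictions of $f$ to a boundedly overlapping family of Macbeath regions; see Section \ref{sec2} for the definition of such a \emph{system}.

\begin{theo}\label{dec}
Let $\Omega\subset\R^n$ be bounded, open and convex, and let $R\geq2$. Let $\Xi$ be a system in $\Omega$ with $(\Omega-\xi)\cap(\xi-\Omega)\supset R^{-1}(\Omega-\Omega)$ for all $\xi\in\Xi$. Then for $0<r\leq2$, $\epsilon>0$ and every Schwartz function $f$ with $\supp\hat f\subset\overline\Omega$,
$$\Big(\sum_{\xi\in\Xi}\|f_\xi\|_{L^r}^2\Big)^{1/2}\leq CR^\epsilon\|f\|_{L^r},$$
where $C$ depends only on $n$, $r$, $\epsilon$ and the constants of the system.
\end{theo}

For the ball and $r\geq2(n+1)/(n+3)$, this is the dual form of the decoupling theorem of Bourgain and Demeter \cite{BD}, and it holds with no condition on $\supp\hat f$. For smaller $r$ the condition cannot be dropped, as one sees by taking $\hat f=1$ near the ball. We will need $r$ close to $0$.

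The idea of the proof is as follows. Where $f$ has moderate size we can use orthogonality. The set where $f$ is large is sparse, and we damp $f$ there by bounded analytic factors. These only move Fourier mass towards the interior of $\Omega$, so they do not change $\hat f$ near the boundary. At each point of the sparse set, the damping fails only for frequencies close to a shadow boundary of $\Omega$, and these are handled by induction on the dimension.

The reduction to lower dimensions is modelled on Bourgain and Guth \cite{BG}. Analytic damping factors go back to \cite{Jones,MPS}, and their construction here was suggested by \cite{ACP,Uch}. The loss $R^\epsilon$ is removed in Section \ref{sec6} by a variant of Tao's argument \cite{Tao}. Only that step uses the hypothesis on $\Omega$ in Theorem \ref{nehari}. We do not know whether the hypothesis can be dropped, and we do not settle the endpoint $p=4$.

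\section{Macbeath Regions}\label{sec2}
We call $\supp\hat f$ the spectrum of $f$, and we write $\psi(D)f=\mathcal F^{-1}(\psi\hat f)$ and $\|f\|_p=\|f\|_{L^p}$. For symmetric convex bodies, $A\approx A'$ means $C^{-1}A\subset A'\subset CA$, and $|z|_A=\sup_{u\in A}\langle u,z\rangle$. For $\xi\in\Omega$ set
$$M(\xi)=M_\Omega(\xi)=(\Omega-\xi)\cap(\xi-\Omega),\qquad Q_t(\xi)=Q^\Omega_t(\xi)=\xi+tM(\xi).$$
Thus $\omega_\Omega(\xi)=|M(\xi)|$. We write $|z|_\xi=|z|_{M(\xi)}$, and $\|\cdot\|_\xi$ is the norm with unit ball $M(\xi)$.

If $\zeta=\xi+tu\in Q_t(\xi)$ and $t<1$, then $\zeta=(1-t)\xi+t(\xi+u)$ and $\xi=(\zeta+t(\xi-u))/(1+t)$. Hence, for every positive concave function $\ell$ on $\Omega$,
\begin{equation}\label{mac}
(1-t)M(\xi)\subset M(\zeta)\subset(1+t)M(\xi),\qquad 1-t\leq\ell(\zeta)/\ell(\xi)\leq1+t.
\end{equation}

\subsection*{Systems.}
A smooth function $\psi$ is \emph{adapted} to $A$ if $|\partial_{u_1}\cdots\partial_{u_k}\psi|\leq C_k$ for all $k\geq0$ and $u_i\in A$. A \emph{system} is a set of centers $\Xi\subset\Omega$ whose cells $Q_{1/2}(\xi)$ have bounded overlap, together with functions $\psi_\xi\in C_c^\infty(Q_{1/2}(\xi))$ adapted to $M(\xi)$. We write $f_\xi=\psi_\xi(D)f$.

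Comparing volumes gives the following \emph{counting principle}: only $O(1)$ centers with $M(\xi)\approx A$ have a cell that meets a given translate of $CA$. By \eqref{mac}, any set $Q_{1/2}(\zeta)$ therefore meets $O(1)$ cells.

Given $S\subset\Omega$, take a maximal set $\{\xi_i\}\subset S$ with disjoint $Q_{1/100}(\xi_i)$. By \eqref{mac}, the sets $Q_{1/30}(\xi_i)$ cover $S$ and the cells have bounded overlap. Choose adapted functions $\beta_i\in C_c^\infty(Q_{1/16}(\xi_i))$ equal to $1$ on $Q_{1/30}(\xi_i)$, and put $\psi_{\xi_i}=\beta_i\prod_{j<i}(1-\beta_j)$. Then $\sum\psi_{\xi_i}=1$ on $S$. We call this a \emph{standard system for $S$}. Its constants depend only on $n$.

We will use Peetre's maximal inequality in the following form, see \cite[Chapter 1]{Triebel}. It follows by applying Nikolskii's inequality to $g$ times a band-limited bump, and its constants are affinely invariant.

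\begin{lm}\label{peetre}
Let $g$ be a Schwartz function with spectrum in a translate of $CA$, let $\psi$ be adapted to $A$, and let $p>0$, $N>n/p$. Then $g^*(x)=\sup_z|g(x-z)|(1+|z|_A)^{-N}$ satisfies
$$|\psi(D)g(x)|^p\lesssim g^*(x)^p\lesssim|A|\int|g(x-z)|^p(1+|z|_A)^{-Np}\,dz.$$
In particular $\|g^*\|_p\lesssim\|g\|_p$, and $\int|\psi(D)g|^pw\lesssim\int|g|^pw$ whenever $0\leq w(x+z)\leq(1+C|z|_A)^Cw(x)$.
\end{lm}

The volume of the polar set $(\Omega-\xi)^*$ is the key function in \cite{Bam}. Its logarithm is the universal barrier of \cite{NN}, and we need three properties of its gradient.

\begin{lm}\label{barrier}
There is a smooth injective map $y:\Omega\to\R^n$ such that, for $\xi,\zeta\in\Omega$,
$$|y(\xi)|_\xi\leq n,\qquad\det Dy(\xi)\approx\omega_\Omega(\xi)^{-2},\qquad\|\zeta-\xi\|_\xi\lesssim2n-\langle\zeta-\xi,y(\xi)\rangle.$$
\end{lm}
\begin{proof}
Let $h(z)=\sup_{u\in\Omega-\xi}\langle u,z\rangle$. Then $P=\{h\leq1\}$ is a convex body containing $0$, $\int e^{-h}=n!|P|$, and $\|u\|_\xi=\max_{z\in P}|\langle u,z\rangle|$. Let $Z$ be a random vector with density $e^{-h}/(n!|P|)$, so that $\mathbb Eh(Z)=n$ and $\mathbb Eh(Z)^2=n(n+1)$. Put $y(\xi)=\nabla_\xi\log\int e^{-h}=\mathbb EZ$. Then $Dy$ is the covariance matrix of $Z$.

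Since $|\langle u,Z\rangle|\leq\|u\|_\xi h(Z)$, we get $|y(\xi)|_\xi\leq n$ and $\langle Dy\,u,u\rangle\lesssim\|u\|_\xi^2$. Let $z_0\in P$ satisfy $|\langle u,z_0\rangle|=\|u\|_\xi$. The sets $\frac14P$ and $\frac34z_0+\frac14P$ have probability $\gtrsim1$, and the values of $\langle u,\cdot\rangle$ on them differ by at least $\|u\|_\xi/4$. So $\mathbb E|\langle u,Z\rangle-t|\gtrsim\|u\|_\xi$ for every $t\in\R$. Thus $\langle Dy\,u,u\rangle\approx\|u\|_\xi^2$, which gives the injectivity and the determinant. Finally, for $u=\zeta-\xi$ we have $\langle u,Z\rangle\leq h(Z)$, and hence $\|u\|_\xi\lesssim\mathbb E|\langle u,Z\rangle|\leq2n-\langle u,y(\xi)\rangle$.
\end{proof}

\section{Analytic Damping of Sparse Sets}\label{sec3}
In this section we show that every point of a sparse set can be damped by one of finitely many bounded functions, each with spectrum in a narrow cone.

\begin{lm}\label{damp}
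For every $0<\theta<1/4$ there are a finite set $\mathcal E$ of unit vectors and a constant $C_\theta$ with the following property. Let $R\geq2$ and $\alpha=\exp(-C_\theta\sqrt{\log R})$, and let $X\subset\Z^n$ have at most $\alpha R^n$ points in every ball of radius $R$. Then there are functions $h_e$, $e\in\mathcal E$, such that
\begin{enumerate}
\item $|h_e|\leq\exp(1/\#\mathcal E)$;
\item $h_e-1$ has spectrum in $\{k:\ |k/|k|-e|\leq\theta,\ (\theta R)^{-1}\leq|k|\leq\theta/\#\mathcal E\}$;
\item for every $x\in X$ there is $e\in\mathcal E$ with $|h_e|\leq\theta$ on $B(x,1/\theta)$.
\end{enumerate}
\end{lm}
\begin{proof}
The constants $c,C$ below depend on $n$ and $\theta$, but not on $C_\theta$. We may assume that $X\neq\emptyset$. Then $\alpha R^n\geq1$, so $R$ is large if $C_\theta$ is large.

Let $E=X+B(0,1)$ and $\varphi=\log\mathcal M(\alpha+\chi_E)$, where $\mathcal M$ is the centered Hardy-Littlewood maximal operator. The function $\varphi$ is bounded, $\varphi\geq0$ on $E$, and $\|\varphi\|_{\mathrm{BMO}}\leq C$ by the theorem of Coifman and Rochberg \cite{CR}. On $B(x,R)$ we have $\mathcal M\chi_E\leq C\alpha+\mathcal M\chi_{E\cap B(x,2R)}$. By the inequalities of Kolmogorov and Jensen, the mean of $\varphi$ over $B(x,R)$ is therefore at most $\log\alpha+C$.

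Let $\Phi\in C_c^\infty(B(0,2))$ be real, even and equal to $1$ on $B(0,1)$. For integers $l\geq0$ with $2^l\leq\theta R/8$, put $\varphi_l=(\Phi(2^lD)-\Phi(2^{l+1}D))\varphi$. The BMO bound shows that $\Phi(tD)\varphi(x)$ differs by $O(1)$ from the mean of $\varphi$ over $B(x,t')$ when $t'\approx t$. Hence
$$\|\varphi_l\|_\infty\leq C,\qquad\sum_l\varphi_l\geq\log(1/\alpha)-C\quad\text{on }X.$$
Choose $\mathcal E$ and real smooth functions $\mu_e$, homogeneous of degree zero and supported where $|k/|k|-e|\leq\theta/2$, with $\sum_e(\mu_e(k)+\mu_e(-k))=1$. The functions $g_{l,e}=2\mu_e(D)\varphi_l$ satisfy
$$\varphi_l=\sum_e\Real g_{l,e},\qquad|g_{l,e}|\leq C,\qquad|\nabla g_{l,e}|\leq C2^{-l}.$$

Let $\kappa=c/\sqrt{\log R}$, with $c$ so small that $\kappa|g_{l,e}|\leq1/2$. Split the indices $l$ into residue classes $P$ modulo an integer $L$, and set
$$U_{e,P}=\sum_{l\in P}\kappa g_{l,e}\prod_{l'\in P,\ l'>l}(1+\kappa\Real g_{l',e}).$$
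The product has spectrum in $B(0,2^{2-l-L})$. So, for $L=L(\theta)$ large, $U_{e,P}$ has spectrum in
$$\Sigma_e=\{k:\ |k/|k|-e|\leq\theta,\ \langle k,e\rangle\geq(\theta R)^{-1}\},$$
a closed set which is stable under addition. The real part telescopes to a Riesz product. Since there are $O(\log R)$ factors,
\begin{equation}\label{riesz}
1+\Real U_{e,P}=\prod_{l\in P}(1+\kappa\Real g_{l,e})\geq c\exp\Big(\kappa\sum_{l\in P}\Real g_{l,e}\Big)>0.
\end{equation}
Thus $H_e=\exp\big(-(L\#\mathcal E)^{-1}\sum_PU_{e,P}\big)$ satisfies (1), and $H_e-1$ has spectrum in $\Sigma_e$. Let $h_e=H_e*\varrho$, where $\varrho\geq0$ is a Schwartz function of integral one with spectrum in $B(0,\theta/\#\mathcal E)$. Then (1) and (2) hold.

Choose $\Lambda$ with $\int_{|z|\geq\Lambda-1/\theta}\varrho\leq\theta/6$. For $x\in X$ there is a pair $(e,P)$ with $\sum_{l\in P}\Real g_{l,e}(x)\geq c\log(1/\alpha)-C$. By the gradient bound, the exponent in \eqref{riesz} is then at least $cC_\theta-C\Lambda$ on $B(x,\Lambda)$. For $C_\theta$ large this gives $|H_e|\leq\theta/2$ on $B(x,\Lambda)$, and (3) follows.
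\end{proof}

\section{Reverse Decoupling}\label{sec4}
We prove Theorem \ref{dec} by induction on $n$; for $n=1$ no hypothesis will be used. The case $r=2$ is Plancherel's theorem, so let $r<2$. We will often use the identity
\begin{equation}\label{holder}
\Big(\sum x_\xi^2\Big)^{r/2}=\sup\Big\{\sum v_\xi^{2-r}x_\xi^r:\ v_\xi>0,\ \sum v_\xi^2=1\Big\},\qquad x_\xi\geq0.
\end{equation}
It shows that the theorem in $\R^{n-1}$ can be applied on parallel hyperplanes and integrated. The induction hypothesis is therefore available for functions on $\R^n$ with spectrum in a cylinder over a convex body of $\R^{n-1}$.

\subsection*{Layers and cells.}
By John's theorem we may assume that $B(0,1)\subset\Omega\subset B(0,n)$. Let $1-d$ be the Minkowski functional of $\Omega$, so that $d$ is concave and $\Omega=\{d>0\}$. Fix an integer $K\geq100$. In this section and the next, constants that depend on $K$ are written $C_K$.

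For $j\geq0$ let $\Omega_j=\{d>-K^{-j}\}$, with Macbeath regions $M_j$ and $Q^j_t$. Let $\Xi_j$ be a standard system in $\Omega_j$ for the layer $\{0\leq d\leq K^{-j}\}$. By concavity,
\begin{equation}\label{layers}
K^{-1}M_j(\xi)\subset M_{j+1}(\xi)\subset M_j(\xi),\qquad\xi\in\overline\Omega.
\end{equation}
For $\sigma\in\Xi_j$, let $\mathcal P_\sigma$ be the set of Schwartz functions with spectrum in $\overline\Omega\cap Q^j_{1/8}(\sigma)$. We call $\tau\in\Xi_{j+1}$ a \emph{child} of $\sigma$ if $Q^{j+1}_{1/16}(\tau)$ meets $Q^j_{1/8}(\sigma)$. In that case \eqref{mac} gives, in turn, $M_j(\tau)\subset\frac65M_j(\sigma)$, $\tau\in Q^j_{1/5}(\sigma)$ and $M_j(\tau)\supset\frac45M_j(\sigma)$. In particular each $\tau$ has $O(1)$ parents.

When working with a fixed $\sigma\in\Xi_j$, we use linear coordinates in which $B(0,1)\subset M_j(\sigma)\subset B(0,\sqrt n)$, and we put
$$G=\Omega_{j+1}\cap(\sigma+2M_j(\sigma))\subset B(\sigma,2\sqrt n),\qquad\ell=K^jd+1/K.$$
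The function $\ell$ is concave and positive on $G$, and every child satisfies
\begin{equation}\label{child}
M_G(\tau)=M_{j+1}(\tau)\supset\tfrac4{5K}M_j(\sigma)\supset B(0,\tfrac4{5K}),\qquad\ell(\tau)\leq2/K.
\end{equation}
So there are at most $C_K$ children. Since $d(\sigma\pm K^{-j}\sigma)\geq\mp K^{-j}$, the point $\sigma^*=(1-K^{-j})\sigma$ lies in $G$, and $\ell(\sigma^*)\geq1$.

Choose adapted functions $\widetilde\psi_\tau\in C_c^\infty(Q^G_{1/4}(\tau))$ equal to $1$ on $Q^G_{1/8}(\tau)$. They form a system in $G$. Fix a Schwartz function $\eta\geq0$ with spectrum in $B(0,1/100)$ and $\int\eta^3=1$. For $a\in\Z^n$ and $g\in\mathcal P_\sigma$ put
\begin{gather*}
\eta_a(x)=\eta(x/K-a),\qquad w_a(x)=(1+|x/K-a|)^{-1},\\
F_a=\eta_a^2g,\qquad F_{a,\tau}=\widetilde\psi_\tau(D)F_a.
\end{gather*}
By \eqref{mac} and \eqref{layers}, $F_a$ has spectrum in $G$. Poisson summation gives $\sum_a\eta_a^3=1$, and so $\psi_\tau(D)g=\sum_a\psi_\tau(D)(\eta_aF_{a,\tau})$. The kernel of $\psi_\tau(D)$ decays rapidly in $|z|_{M_G(\tau)}\gtrsim|z|/K$. Therefore, for every $N$,
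\begin{equation}\label{local}
|\psi_\tau(D)g|\lesssim_N\sum_aw_a^NF_{a,\tau}^*,
\end{equation}
where $F^*_{a,\tau}$ is the maximal function of Lemma \ref{peetre} for $A=M_G(\tau)$, with a fixed exponent larger than $n/r$.

\subsection*{Tangent and transversal children.}
We say that a child $\tau$ is \emph{tangent} to a unit vector $e$ if $\ell\leq20/K$ on $G\cap(\tau+\R e)$. Tangent children can be decoupled by projecting twice.

\begin{lm}\label{tangent}
Let $0<p\leq2$ and $\epsilon>0$, and let $F$ be a Schwartz function with spectrum in $G$. Then for every $e$,
$$\Big(\sum_{\tau\text{ tangent to }e}\|\widetilde\psi_\tau(D)F\|_p^2\Big)^{1/2}\lesssim K^\epsilon\|F\|_p.$$
\end{lm}
\begin{proof}
If $n=1$ there are no tangent children, since $\ell(\sigma^*)\geq1$. Let $n\geq2$, let $\pi$ be the orthogonal projection along $e$, and take a standard system $\{\psi_\alpha\}$ for the whole of $G_1=\pi G$. Call $\alpha$ related to a tangent child $\tau$ if $\widetilde\psi_\tau(\zeta)\psi_\alpha(\pi\zeta)\neq0$ for some $\zeta$. Since $\pi M_G(\tau)\subset M_{G_1}(\pi\tau)$, we then have $\pi\zeta\in Q^{G_1}_{1/4}(\pi\tau)\cap Q^{G_1}_{1/16}(\alpha)$. So each $\tau$ has $O(1)$ related centers $\alpha$, and these satisfy $M_{G_1}(\alpha)\supset B(0,c/K)$. We keep only related centers. By the induction hypothesis, the functions $F^\alpha=\psi_\alpha(\pi D)F$ satisfy
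\begin{equation}\label{first}
\sum_\alpha\|F^\alpha\|_p^2\lesssim K^\epsilon\|F\|_p^2.
\end{equation}

Fix $\alpha$. The spectrum of $F^\alpha$ lies in the convex set $W=G\cap\pi^{-1}Q^{G_1}_{1/2}(\alpha)$. The supremum of $\ell$ over the fibres of $\pi$ in $G$ is a positive concave function on $G_1$, and it is at most $20/K$ at $\pi\tau$. By \eqref{mac}, $\ell\leq41/K$ on $W$. In particular $\sigma^*\notin W$. If we move a distance $t$ from a point of $W$ towards $\sigma^*$, concavity gives $\ell\geq t/(4\sqrt n)$. Hence $W$ has inradius $O(1/K)$, and by John's theorem it has width $O(1/K)$ in some unit direction $\nu$.

Let $\pi'$ be the orthogonal projection along $\nu$, and take a standard system $\{\psi_\beta\}$ for the whole of $S=\pi'W$. Call $(\alpha,\beta)$ related to $\tau$ if $\widetilde\psi_\tau(\zeta)\psi_\alpha(\pi\zeta)\psi_\beta(\pi'\zeta)\neq0$ for some $\zeta$. We claim that in this case
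\begin{equation}\label{box}
M_G(\tau)\approx\Pi_{\alpha\beta}:=M_S(\beta)+[-1/K,1/K]\nu.
\end{equation}
Indeed, $\pi M_G(\zeta)\subset\frac{17}{16}M_{G_1}(\alpha)$ gives $\frac13M_G(\zeta)\subset M_W(\zeta)\subset M_G(\zeta)$. Thus $M_W(\zeta)\approx M_G(\tau)$ and $B(\zeta,c/K)\subset W$. Also $M_S(\pi'\zeta)\approx M_S(\beta)$, so $M_W(\zeta)\subset C\Pi_{\alpha\beta}$. Conversely, if $u\in M_S(\pi'\zeta)$, then $\zeta\pm u+t_\pm\nu\in W$ for some $|t_\pm|\lesssim1/K$. Taking convex combinations with the points $\zeta-c't_\pm\nu\in B(\zeta,c/K)$, we find that $c''u\in M_W(\zeta)$. This proves \eqref{box}.

By \eqref{box}, $M_S(\beta)\supset B(0,c/K)$ for related pairs. The induction hypothesis now gives $\sum_\beta\|F^{\alpha\beta}\|_p^2\lesssim K^\epsilon\|F^\alpha\|_p^2$, where $F^{\alpha\beta}=\psi_\beta(\pi'D)F^\alpha$ and the sum is over related pairs. By \eqref{box} and the counting principle, each $\tau$ is related to $O(1)$ pairs, and each pair to $O(1)$ children. Finally, $\widetilde\psi_\tau(D)F$ is the sum of $\widetilde\psi_\tau(D)F^{\alpha\beta}$ over the pairs related to $\tau$, and $F^{\alpha\beta}$ has spectrum in a translate of $C\Pi_{\alpha\beta}$. Lemma \ref{peetre} and \eqref{first} complete the proof.
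\end{proof}

For the remaining children, one of the directions $\pm e$ points into $\Omega$.

\begin{lm}\label{transversal}
There is $\theta_K>0$ with the following property. If $\tau$ is not tangent to $e$, then for one of the vectors $e'=\pm e$ we have
$$\ell(\zeta+k)\geq\ell(\zeta)+\frac{|k|}{K\sqrt n}\qquad\text{whenever }\zeta\in Q^G_{1/16}(\tau),\ |k|\leq\theta_K,\ \Big|\frac k{|k|}-e'\Big|\leq\theta_K.$$
\end{lm}
\begin{proof}
There are $e'$ and $t>0$ with $\tau+te'\in G$ and $\ell(\tau+te')>20/K$. Since $\ell\leq4/K$ on $Q^G_1(\tau)$, we have $4/(5K)\leq t\leq4\sqrt n$. Let $k_0=tk/(2|k|)$. For $\theta_K$ small, $\zeta+k_0$ is the midpoint of $\tau+te'$ and a point of $Q_1^G(\tau)$. So $\ell(\zeta+k_0)>10/K$, while $\ell(\zeta)<3/K$. As $|k|\leq|k_0|\leq2\sqrt n$, the lemma follows by concavity.
\end{proof}

\subsection*{An auxiliary functional.}
Fix integers $m,J\geq1$. Put $\epsilon=(2-r)/m$ and $\lambda=\exp(C_K\sqrt J)$, where $C_K$ will be chosen large; in particular $\lambda>K^{n/r}$. Let
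$$\Theta(t)=\min_{0\leq i\leq m}c_it^{p_i},\qquad p_i=2-i\epsilon,\qquad c_i=\lambda^{\epsilon i(i+1)/2}.$$
Then $\Theta(t)=t^2$ for $t\leq\lambda$, and the exponent drops by $\epsilon$ at each of the points $\lambda,\lambda^2,\dots,\lambda^m$. The function $\Theta(t)/t^r$ is nondecreasing, $\Theta(t)/t^2$ is nonincreasing, and $t^r\leq1+\Theta(t)$.

A positive function $s$ on $\R^n$ is \emph{slow} for $\sigma\in\Xi_j$, $j\leq J$, if
$$s(x+z)^r\leq(1+K^{j-J}|z|_{M_j(\sigma)})^{n+1}s(x)^r.$$
If this holds only up to a constant factor, then $s$ is comparable to a slow function, namely the $r$-th root of $\sup_zs(x+z)^r(1+K^{j-J}|z|_{M_j(\sigma)})^{-n-1}$. We define
$$\mathcal N_\sigma(g)^r=\inf_{s\text{ slow for }\sigma}\int s^r\big(1+\Theta(|g|/s)\big).$$
Since $\int s^r$ can be made arbitrarily small,
\begin{equation}\label{compare}
\|g\|_r^r\leq\mathcal N_\sigma(g)^r\leq c_m\|g\|_r^r.
\end{equation}

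The next proposition is the inductive step. Its implicit constant depends only on $n$, $r$ and $m$.

\begin{prop}\label{step}
Let $j<J$, $\sigma\in\Xi_j$ and $g\in\mathcal P_\sigma$. For the children $\tau$ of $\sigma$ there are $g^\tau\in\mathcal P_\tau$ such that $\widehat{g^\tau}=\psi_\tau\hat g$ on $\{d<K^{-J}\}$ and
$$\Big(\sum_\tau\mathcal N_\tau(g^\tau)^2\Big)^{r/2}\lesssim K^{(2+n/r)\epsilon}\mathcal N_\sigma(g)^r.$$
\end{prop}
\begin{proof}
\emph{Step 1: the sparse set.} Let $g\neq0$ and $R'=K^{J-j}\geq K$. Take $s_0$ which attains $\mathcal N_\sigma(g)^r$ up to a factor $2$, and define $s$ by
$$s^r=\big(s_0^r(1+\Theta(|g|/s_0))\big)*\big(R'^{-n}(1+|\cdot|_{M_j(\sigma)}/R')^{-n-1}\big).$$
Then $s$ is slow and $s\gtrsim s_0$, so that $s^r\Theta(|g|/s)\lesssim s_0^r\Theta(|g|/s_0)$. It follows that
\begin{equation}\label{balanced}
\int s^r(1+\Theta(|g|/s))\lesssim\mathcal N_\sigma(g)^r,\qquad\int_{B(x,R')}\Theta(|g|/s)\lesssim R'^n\quad(x\in\R^n).
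\end{equation}
Put
$$s_a=s(Ka),\qquad u_a=|\eta_ag|/s_a,\qquad t_a=\|u_a\|_\infty,\qquad I_a=\int\Theta(u_a).$$
Both $s/s_a$ and $s_a/s$ are $O(w_a^{-(n+1)/r})$. So $I_a\lesssim_N\int w_a^N\Theta(|g|/s)$ for every $N$, and \eqref{balanced} gives
\begin{equation}\label{Ia}
\sum_as_a^rI_a\lesssim\mathcal N_\sigma(g)^r,\qquad\sum_{Ka\in B(x,R')}I_a\lesssim R'^n.
\end{equation}
By Bernstein's inequality, $u_a\geq t_a/2$ on a ball of radius $\approx1$, and so $\Theta(t_a)\lesssim I_a$. Hence the set $X=\{Ka:t_a>\lambda\}$ has $O(\lambda^{-2}R'^n)$ points in each ball of radius $R'$.

\emph{Step 2: damping.} Let $\theta\leq\theta_K$ be small; it will depend on $K$ but not on $J$. Since $\log R'\leq J\log K$, Lemma \ref{damp} applies to $X$ and $R'$ if the constant in the definition of $\lambda$ is large. Let $h_\tau$ be the product, over all $e\in\mathcal E$ to which $\tau$ is not tangent, of $h_e$ or $\overline{h_e}$, according as $e'=e$ or $e'=-e$ in Lemma \ref{transversal}. Then $|h_\tau|\leq3$. We put
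$$g^\tau=h_\tau\,\psi_\tau(D)g.$$
A point of the spectrum of $h_\tau-1$ has the form $k=k_1+\dots+k_i$, where $1\leq i\leq\#\mathcal E$, $|k_l|\geq(\theta R')^{-1}$, and each $ik_l$ satisfies the hypotheses of Lemma \ref{transversal}. For $\zeta\in\supp\psi_\tau$, concavity gives
$$\ell(\zeta+k)\geq\frac1i\sum_l\ell(\zeta+ik_l)\geq\ell(\zeta)+\frac1{\theta R'K\sqrt n}\geq\ell(\zeta)+\frac1{R'}.$$
This means that $d(\zeta+k)\geq d(\zeta)+K^{-J}$. Since also $|k|\leq\theta$, the function $(h_\tau-1)\psi_\tau(D)g$ has spectrum in $\{d\geq K^{-J}\}\cap Q^{j+1}_{1/8}(\tau)$. So $g^\tau\in\mathcal P_\tau$, and the stated identity holds.

\emph{Step 3: the estimate on one cube.} Fix $a$, and let $i$ be the smallest index with $\Theta(t_a)=c_it_a^{p_i}$. Write $p=p_i$; thus $p=2$ unless $Ka\in X$. Where $u_a\geq K^{-n/r}t_a$ we have $c_iu_a^p\leq K^{n\epsilon/r}\Theta(u_a)$, because $\lambda>K^{n/r}$. The remaining set contributes at most $c_it_a^pK^{-n}\int\eta_a^p\lesssim\Theta(t_a)$ to $c_i\int(\eta_au_a)^p$. Therefore
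\begin{equation}\label{power}
c_i\|F_a/s_a\|_p^p\lesssim K^{n\epsilon/r}I_a.
\end{equation}
Let $\delta_{a,\tau}=\|h_\tau w_a\|_\infty\leq3$. We claim that
\begin{equation}\label{cube}
\Big(\sum_\tau\delta_{a,\tau}^2\|F_{a,\tau}\|_p^2\Big)^{1/2}\lesssim K^\epsilon\|F_a\|_p.
\end{equation}
If $Ka\notin X$, this is Plancherel's theorem. Otherwise let $e$ be given by Lemma \ref{damp}(3) at $Ka$. The children tangent to $e$ are covered by Lemma \ref{tangent}. For the others, $|h_\tau|\leq3\theta$ on $B(Ka,1/\theta)$ and $w_a\leq K\theta$ outside this ball, so $\delta_{a,\tau}\leq3K\theta$. There are at most $C_K$ children, and $\|F_{a,\tau}\|_p\leq C_K\|F_a\|_p$ by Lemma \ref{peetre}. So \eqref{cube} holds for $\theta$ small.

\emph{Step 4: summation.} Let $v_\tau>0$ with $\sum v_\tau^2=1$. By \eqref{local} with $N$ large,
$$|g^\tau|/s\lesssim\sup_aw_a^{(n+1)/r}\delta_{a,\tau}F^*_{a,\tau}/s_a.$$
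Since $\Theta(wt)\leq w^r\Theta(t)$ for $w\leq1$, and $\Theta(t)\leq c_it^{p_i}$ for every $i$,
$$\int s^r\Theta\Big(\frac{|g^\tau|}{v_\tau s}\Big)\lesssim\sum_as_a^r\int\Theta\Big(\frac{\delta_{a,\tau}F^*_{a,\tau}}{v_\tau s_a}\Big)\lesssim\sum_as_a^rc_i\Big(\frac{\delta_{a,\tau}\|F_{a,\tau}\|_p}{v_\tau s_a}\Big)^p,$$
where $i$ and $p$ depend on $a$ as in Step 3. By \eqref{child}, $v_\tau s$ is slow for $\tau$ up to a constant factor. Using H\"older's inequality in $\tau$, and then \eqref{cube} and \eqref{power}, we obtain
$$\sum_\tau v_\tau^{2-r}\mathcal N_\tau(g^\tau)^r\lesssim\sum_\tau v_\tau^2\int s^r\Big(1+\Theta\Big(\frac{|g^\tau|}{v_\tau s}\Big)\Big)\lesssim\int s^r+K^{(2+n/r)\epsilon}\sum_as_a^rI_a.$$
The functions $g^\tau$ do not depend on $v$, so \eqref{balanced}, \eqref{Ia} and \eqref{holder} finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dec}]
Every center satisfies $d(\xi)\gtrsim1/R$. At most $C_K$ centers have $d(\xi)\geq1/(2K)$, and Lemma \ref{peetre} applies to them directly. Now fix $J\geq1$ with $K^J\leq C_KR$, and consider the centers with
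\begin{equation}\label{depth}
K^{-J-1}\leq2d(\xi)<K^{-J}.
\end{equation}
For these, $\supp\psi_\xi\subset\{0<d<K^{-J}\}$ and $M(\xi)\subset M_J(\xi)\subset(2K+1)M(\xi)$.

We start from $f=\sum_{\sigma\in\Xi_0}\psi_\sigma(D)f$. This sum has $O(1)$ terms, each of size $O(\|f\|_r)$ in $L^r$. Applying Proposition \ref{step} $J$ times, we get functions $g^\gamma\in\mathcal P_{\tau_J}$, indexed by chains $\gamma=(\tau_0,\dots,\tau_J)$ of successive children, with $\sum_\gamma\widehat{g^\gamma}=\hat f$ on $\{d<K^{-J}\}$. By \eqref{compare},
$$\sum_\gamma\|g^\gamma\|_r^2\leq(CK^{C_1\epsilon})^Jc_m^{2/r}\|f\|_r^2,\qquad C_1=C_1(n,r).$$
By the counting principle, $\supp\psi_\xi$ meets $O(1)$ of the sets $Q^J_{1/8}(\tau_J)$, and each of these sets meets at most $C_K$ of the supports. Each $\tau_J$ ends at most $C^J$ chains. Hence Lemma \ref{peetre} bounds the sum of $\|f_\xi\|_r^2$ over \eqref{depth} by
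$$C_KC^J\sum_\gamma\|g^\gamma\|_r^2\leq\exp(C_K\sqrt J)(CK^{C_1\epsilon})^J\|f\|_r^2.$$
We choose $K$ so large that $C\leq K^\epsilon$, and we sum over $J$. Since $\epsilon=(2-r)/m$ is arbitrarily small, the theorem follows.
\end{proof}

\section{A Weighted Inequality}\label{sec5}
Theorem \ref{dec} improves itself: the constants $v_\xi$ in \eqref{holder} can be replaced by weights. From now on $\Omega$ may be unbounded, $\Xi$ is a standard system for the whole of $\Omega$, and $f\in\mathcal F^{-1}C_c^\infty(\Omega)$. Such functions are dense in $\PW^1(\Omega)$ \cite[Lemma 2.6]{BPFourier}.

\begin{prop}\label{weighted}
Let $0<r\leq1$, $\rho\geq2$ and $\xi_0\in\Omega$. Let $\Xi'\subset\Xi$ consist of centers with $\xi\in\xi_0+\rho M(\xi_0)$ and $M(\xi)\supset\rho^{-1}M(\xi_0)$. Suppose that $0\leq v_\xi(x+z)\leq(1+|z|_\xi)^Nv_\xi(x)$. Then
\begin{equation}\label{W}
\sum_{\xi\in\Xi'}\int|f_\xi|^rv_\xi^{2-r}\leq C(n,r,N,\epsilon)\,\rho^\epsilon\int|f|^r\Big(\sum_{\xi\in\Xi'}v_\xi^2\Big)^{1-r/2}.
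\end{equation}
\end{prop}
\begin{proof}
We first prove \eqref{W} in the setting of Theorem \ref{dec}, with $R$ in place of $\rho$. As there, it suffices to treat the centers satisfying \eqref{depth}. At the cost of one factor $C_K$, we replace $v_\xi$ by $\sup_zv_\xi(\cdot+z)(1+|z|_\xi/K)^{-N}$. So we may assume that $v_\xi(x+z)\leq(1+|z|_\xi/K)^Nv_\xi(x)$.

For a chain $\gamma=(\tau_0,\dots,\tau_j)$, let $\psi_\gamma=\psi_{\tau_0}\cdots\psi_{\tau_j}$ and $f_\gamma=\psi_\gamma(D)f$. For $j=J$, let $v_\gamma^2$ be the sum of $v_\xi^2$ over the centers with $\psi_\xi\psi_\gamma\not\equiv0$. For $j<J$, let $v_\gamma^2=\sum_\tau v_{\gamma\tau}^2$, where $\tau$ runs over the children of $\tau_j$. The support of $\psi_\xi$ meets $O(1)$ cells of each $\Xi_j$, so $\sum_{\tau_0}v_{\tau_0}^2\leq C^J\sum v_\xi^2$.

If $\psi_\xi\psi_{\tau_j}\not\equiv0$, then $M(\xi)\subset3M_j(\tau_j)$ by \eqref{mac}. In the coordinates attached to $\sigma=\tau_j$, we thus have $v_{\gamma\tau}(x+z)\leq(1+C|z|/K)^Nv_{\gamma\tau}(x)$. We apply \eqref{local} to $g=f_\gamma$, and then Theorem \ref{dec} in $G$:
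\begin{align*}
\sum_\tau\int|f_{\gamma\tau}|^rv_{\gamma\tau}^{2-r}&\lesssim\sum_a\sum_\tau v_{\gamma\tau}(Ka)^{2-r}\|F_{a,\tau}\|_r^r\\
&\lesssim K^\epsilon\sum_av_\gamma(Ka)^{2-r}\|F_a\|_r^r\lesssim K^\epsilon\int|f_\gamma|^rv_\gamma^{2-r}.
\end{align*}
We iterate this $J$ times. The passages from $f$ to $f_{\tau_0}$, and from the chains of full length to $f_\xi=\sum_\gamma\psi_\xi(D)f_\gamma$, cost a factor $C_K$ by Lemma \ref{peetre}. The total loss is $C_K(CK^\epsilon)^J$, which is $O(R^{2\epsilon})$ for $K$ large.

For the general case, let $y=y(\xi_0)$, $\ell(\zeta)=2n-\langle\zeta-\xi_0,y\rangle$ and $L=4n\rho$. By Lemma \ref{barrier}, $\ell>0$ on $\Omega$, $\ell\leq L/2$ on $\Xi'$, and
$$\Omega'=\Omega\cap\{\ell<2L\}\subset\xi_0+C\rho M(\xi_0).$$
For $\xi\in\Xi'$ we have $\ell\leq L$ on $Q_1(\xi)$. So $M_{\Omega'}(\xi)=M(\xi)$, and the first part applies in $\Omega'$ with $R=C\rho^2$. Let $\chi\in C_c^\infty(-2,2)$ equal $1$ on $[-1,1]$, and put $g=\chi(\ell(D)/L)f$. Then $g$ has spectrum in $\Omega'$ and $g_\xi=f_\xi$. It remains to show that $\int|g|^rw\lesssim\int|f|^rw$ for $w=(\sum v_\xi^2)^{1-r/2}$.

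For fixed $x$, the function $F(t)=\int\hat f(\zeta)e^{2\pi i(\langle x,\zeta\rangle+t\ell(\zeta)/L)}d\zeta$ is bounded and analytic in the upper half-plane, and $|F(t)|=|f(x-ty/L)|$ for real $t$. Moreover $g(x)=\int F(t+i)k(t)\,dt$ for a fixed Schwartz function $k$. The subharmonicity of $|F(z)(z+i)^{-N'}|^r$ gives, for every $N'$,
$$|g(x)|^r\lesssim\sup_t|F(t+i)(t+2i)^{-N'}|^r\lesssim\int|f(x-ty/L)|^r(1+|t|)^{-N'r}dt.$$
Since $|y|_\xi\leq\ell(\xi)\leq L$, we have $w(x+ty/L)\leq(1+|t|)^{2N}w(x)$. Taking $N'$ large completes the proof.
\end{proof}

We will need \eqref{W} for centers whose Macbeath regions have comparable shapes. Let
$$S(\xi_0,\rho)=\{\xi\in\Omega:\rho^{-1}M(\xi_0)\subset M(\xi)\subset\rho M(\xi_0)\}.$$
We call $\Omega$ \emph{tame} if there is $C$ such that every $S(\xi_0,\rho)$, $\rho\geq2$, is covered by $C$ translates of $\rho^CM(\xi_0)$. In that case \eqref{W} holds for every $\Xi'\subset S(\xi_0,\rho)$, with a constant depending on $\Omega$. To see this, apply Proposition \ref{weighted} to the centers in each translate, with one of them as the base point.

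\begin{lm}\label{tame}
If $\Omega$ is strongly convex, a cone, or semialgebraic, then it is tame.
\end{lm}
\begin{proof}
For a cone with apex $0$ we have $\xi\in\overline{M(\xi)}$, so $S(\xi_0,\rho)\subset\rho\overline{M(\xi_0)}$.

Let $\Omega$ be strongly convex. Let $\delta$ be the distance from $\xi$ to $\partial\Omega$, and let $\nu$ be the normal at a nearest boundary point; define $\delta_0,\nu_0$ likewise for $\xi_0$. Then $M(\xi)$ is comparable to a box with one side $\delta$, in the direction $\nu$, and all other sides $\delta^{1/2}$. If $\xi\in S(\xi_0,\rho)$, comparing widths gives $\delta\lesssim\rho\delta_0$ and
\begin{equation}\label{angle}
\sin\angle(\nu,\nu_0)\lesssim\rho^2\delta_0^{1/2}.
\end{equation}
The Gauss map is bi-Lipschitz. So $\xi\in\zeta+C\rho^4M(\xi_0)$, where $\zeta$ is one of the two boundary points with normal $\pm\nu_0$.

If $\Omega$ is semialgebraic, the sets $S(\xi_0,\rho)$ form a semialgebraic family, and hence have a bounded number of connected components \cite[Chapter 3]{vdD}. By Lemma \ref{barrier}, $y$ maps $S(\xi_0,2\rho)$ injectively into $\{|z|_{\xi_0}\leq2n\rho\}$, with Jacobian $\gtrsim(\rho^n|M(\xi_0)|)^{-2}$. So $|S(\xi_0,2\rho)|\lesssim\rho^{3n}|M(\xi_0)|$. By \eqref{mac}, this set contains $S(\xi_0,\rho)+(2\rho)^{-1}M(\xi_0)$. Therefore each component of $S(\xi_0,\rho)$ has diameter $O(\rho^{4n})$ in the norm $\|\cdot\|_{\xi_0}$.
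\end{proof}

\section{Helson's Inequality}\label{sec6}
For $\xi\in\Xi$ let $T_\xi=\{z:|z|_\xi\leq1\}$, so that $|T_\xi|\approx1/\omega_\Omega(\xi)$. A \emph{tile} over $\xi$ is a set $T=x_T+T_\xi$, and $\lambda T=x_T+\lambda T_\xi$. Tiles over different centers are regarded as distinct. A \emph{family} is a set of tiles in which the points $x_T$ over each $\xi$ are $1$-separated for $|\cdot|_\xi$. We put
$$c_T=|T|\sup_T|f_\xi|,\qquad w_T(x)=(1+|x-x_T|_\xi)^{-n-1}.$$

For a finite family $\T$, let $\mu(\T)=(\#\T)^{1/2}$. If $\Omega$ is strongly convex and (K) holds, we also allow a second choice, where $\mu(\T)$ is the largest number of tiles over one center. We treat the two choices at the same time. For $\rho\geq2$, we call $\T$ \emph{$(\rho,V)$-regular} if $\#\T\leq\rho$, its centers lie in one set $S(\xi_0,\rho)$, and $V\leq|T|\leq2V$ for all its tiles.

\begin{lm}\label{kakeya}
For every $\epsilon>0$ there is $b>0$ with the following property. If $\T$ is $(\rho,V)$-regular and $|Y\cap T|\geq\alpha|T|$ for all $T\in\T$, then
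$$V\#\T\lesssim\rho^\epsilon\alpha^{-b}\mu(\T)|Y|.$$
\end{lm}
\begin{proof}
For the first choice of $\mu$ we use that two points determine a line, as in the classical X-ray estimate \cite{Drury}. By Lemma \ref{barrier}, the sets $P_\xi=y(Q_{1/2}(\xi))$ have bounded overlap, $P_\xi\subset2nT_\xi$, and $|P_\xi|\approx|T_\xi|$. So the sets $(2n+1)T\times P_\xi$, $T\in\T$, have bounded overlap and measure $\approx V^2$. On each of them, $X(x,z)=\int_0^1\chi_Y(x+tz)\,dt$ has mean $\gtrsim\alpha$. Moreover
$$X(x,z)^{n+2}\lesssim\int_0^1\!\!\int_0^1|t-t'|^n\chi_Y(x+tz)\chi_Y(x+t'z)\,dt\,dt',$$
and the right side has integral $|Y|^2$ over $\R^{2n}$. Hence $\alpha^{n+2}V^2\#\T\lesssim|Y|^2$, as required.

For the second choice, the tiles are comparable to tubes of length $\delta^{-1}$ and radius $\delta^{-1/2}$, where $\delta\approx V^{-2/(n+1)}$. Each cap of radius $\delta^{1/2}$ contains $O(\mu(\T))$ of their directions. By \eqref{angle}, all directions make an angle $O(\rho^4\delta^{1/2})$ with one line. We compress along this line if that angle is small, and then dilate. The tiles become comparable to $\delta'$-tubes of length one, with $\delta'\gtrsim\rho^{-4}$ and $O(\mu(\T))$ directions in each $\delta'$-cap. It remains to apply (K) to a subfamily of $\gtrsim\#\T/\mu(\T)$ tubes with separated directions.
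\end{proof}

\begin{lm}\label{Ls}
For every $\epsilon>0$ there is $s_0>1$ such that, for $1<s\leq s_0$ and every $(\rho,V)$-regular family $\T$,
$$\int\Big(\sum_{T\in\T}w_T\Big)^s\lesssim(\rho^{2\epsilon}\mu(\T))^{s-1}V\#\T.$$
\end{lm}
\begin{proof}
Let $\nu=\sum\chi_T\leq\rho$, $Y=\{\nu>\rho^{2\epsilon}\mu(\T)\}$ and $\alpha=\rho^{-\epsilon/(b+1)}$. Then $\mu(\T)|Y|\leq2\rho^{-2\epsilon}V\#\T$. By Lemma \ref{kakeya}, only $O(\alpha\#\T)$ tiles have $|Y\cap T|\geq\alpha|T|$. Hence $\int_Y\nu\lesssim\alpha V\#\T$. If $s-1\leq\epsilon/(b+1)$, then $\int_Y\nu^s\lesssim V\#\T$, and so the desired bound holds for $\int\nu^s$.

By John's theorem there are linear maps $L_\xi$ with $w_T\lesssim\sum_{k\in\Z^n}(1+|k|)^{-n-1}\chi_{T+L_\xi k}$. For each $k$, the tiles $T+L_\xi k$ form a regular family with the same $\mu$. Minkowski's inequality finishes the proof.
\end{proof}

In the next proposition the loss depends only on the number of tiles.

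\begin{prop}\label{count}
Let $\Omega$ be tame and $\delta>0$. If $\T$ is a family of $N$ tiles with $c_T\geq\beta$, then
$$N\beta\lesssim N^\delta\mu(\T)^{1/2}\|f\|_1.$$
\end{prop}
\begin{proof}
\emph{Regular families.} Let $\epsilon>0$, and choose $r\leq1/2$ so small that $s=(1-r/2)/(1-r)$ is at most $s_0$. Note that $s\leq2$ and $(s-1)(1-r)=r/2$. Let $\T'\subset\T$ be $(\rho,V)$-regular. Let $v_\xi^2$ be the sum of $w_T$ over the tiles of $\T'$ over $\xi$, and put $W=\sum v_\xi^2$. Since $v_\xi\lesssim1$, we have $v_\xi^2\lesssim v_\xi^{2-r}$. So Lemma \ref{peetre} and \eqref{W} give
$$\#\T'\,V^{1-r}\beta^r\lesssim\sum_\xi\int|f_\xi|^rv_\xi^{2-r}\lesssim\rho^{\epsilon r}\int|f|^rW^{1-r/2}.$$
Let $Z$ be any set with $\int_{\R^n\setminus Z}W^s\lesssim\rho^{-2}V$. We use H\"older's inequality on $Z$ and on its complement, and then Lemma \ref{Ls}. This yields
\begin{equation}\label{cluster}
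\#\T'\,\beta\lesssim\rho^{2\epsilon}\mu(\T)^{1/2}\big(\|f\|_{L^1(Z)}+\rho^{-2}\|f\|_1\big).
\end{equation}

\emph{Distant tiles.} Let $\Delta(T,T')$ be the least $\rho\geq1$ with $T\subset\rho T'$ and $T'\subset\rho T$. If $T,T'$ lie over $\xi,\xi'$ and $\Delta(T,T')\leq\rho$, then $\xi'\in S(\xi,\rho)$ by polarity. For $\lambda\geq1$ we have
\begin{equation}\label{far}
|T'|\leq|T|\ \text{ and }\ |\lambda T\cap\lambda T'|\geq\lambda^{-1}|T|\quad\Longrightarrow\quad\Delta(T,T')\lesssim\lambda^{n+2}.
\end{equation}
Indeed, the difference set of $\lambda T\cap\lambda T'$ is a symmetric convex subset of both $2\lambda T_\xi$ and $2\lambda T_{\xi'}$, and it fills a proportion $\gtrsim\lambda^{-n-1}$ of each. By John's theorem it contains $c\lambda^{-n}T_\xi$ and $c\lambda^{-n}T_{\xi'}$. As $x_T-x_{T'}\in\lambda T_\xi+\lambda T_{\xi'}$, \eqref{far} follows.

\emph{Clusters.} Fix an integer $L$, and let $\rho_k=(2N)^{C_0^k}$ with $C_0=C_0(n)$ large. Pick any tile $T$. For some $0\leq k<L$, the number of tiles with $\Delta(T,\cdot)\leq\rho_{k+1}$ is at most $N^{1/L}$ times the number with $\Delta(T,\cdot)\leq\rho_k$. Declare the latter tiles a cluster with base $T$ and index $k$. Remove all tiles with $\Delta(T,\cdot)\leq\rho_{k+1}$, and repeat with the remaining ones.

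Keep the clusters of the index $k$ that accounts for most tiles, and put $\rho=\rho_k$. In each of these clusters, keep the tiles in the most popular dyadic range of volumes. We obtain $(\rho,V_i)$-regular families $\T_i$ with bases $T_i$, such that
$$\sum_i\#\T_i\gtrsim\frac{N^{1-1/L}}{L\log\rho},\qquad\Delta(T_i,T_j)>\rho^{C_0}\quad(i\neq j).$$
Let $\lambda=\rho^{2n+6}$, and let $Z_i$ be $\lambda T_i$ minus the union of the sets $\lambda T_j$ with $j\neq i$ and $|T_j|\leq|T_i|$. The sets $Z_i$ are disjoint. If $C_0$ is large, \eqref{far} shows that $\int_{\R^n\setminus Z_i}w_{T_i}\lesssim N\lambda^{-1}|T_i|$. The function $W$ of the family $\T_i$ satisfies $W^s\leq\rho W\lesssim\rho^{n+3}w_{T_i}$, and $|T_i|\leq2\rho^nV_i$. So \eqref{cluster} applies to $\T_i$ and $Z_i$. Summing over $i$, we get
$$N^{1-1/L}\beta\lesssim L\rho^{2\epsilon}(\log\rho)\,\mu(\T)^{1/2}\|f\|_1.$$
Since $\rho\leq(2N)^{C_0^L}$, it suffices to choose first $L$ large and then $\epsilon$ small.
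\end{proof}

We can now prove the embedding behind Theorem \ref{nehari}. In the language of \cite{BPBesov}, it says that $\PW^1(\Omega)\subset B^{1/q-1}_{q,q}(\Omega)$.

\begin{theo}\label{besov}
If $\Omega$ is tame and $4/3<q<\infty$, then
$$\sum_{\xi\in\Xi}\omega_\Omega(\xi)^{1-q}\|f_\xi\|_q^q\lesssim\|f\|_1^q.$$
\end{theo}
\begin{proof}
Take a maximal family, so that the tiles over each $\xi$ cover $\R^n$. The left side is $O(\sum_Tc_T^q)$. By Proposition \ref{count} with the first choice of $\mu$, the $N$-th largest of the numbers $c_T$ is $O(N^{\delta-3/4}\|f\|_1)$. Hence
\begin{equation}\label{ellq}
\sum_Tc_T^q\lesssim\|f\|_1^q,\qquad q>4/3.\qedhere
\end{equation}
\end{proof}

\begin{proof}[Proof of Theorem \ref{helson}]
Let $\|f\|_1=1$, and use a maximal family as above. Since $|\hat f|\leq1$, we may assume that $q\leq2$. By H\"older's inequality and Plancherel's theorem,
\begin{equation}\label{mixed}
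\int_\Omega\frac{|\hat f|^q}{\omega_\Omega^d}\lesssim\sum_\xi\omega_\Omega(\xi)^{1-d}\Big(\frac{\|f_\xi\|_2^2}{\omega_\Omega(\xi)}\Big)^{q/2}\lesssim\sum_\xi|T_\xi|^{d-1}\Big(\sum_{T\text{ over }\xi}c_T^2\Big)^{q/2}.
\end{equation}
Part (1) follows from Lemma \ref{tame} and \eqref{ellq}.

For (2), let $\beta$ and $m$ be dyadic numbers. Let $N'$ be the number of centers which carry between $m$ and $2m$ tiles with $\beta\leq c_T<2\beta$. By \eqref{ellq}, $N'm\lesssim\beta^{-3/2}$. Proposition \ref{count}, with the second choice of $\mu$, then gives $N'm^{1/2}\beta\lesssim\beta^{-3\delta/2}$. So these tiles contribute to \eqref{mixed} at most a constant times
$$N'(m^{1/2}\beta)^q\lesssim\beta^{(q-1)/4-3\delta/2}.$$
For $\delta$ small, this is summable over dyadic $\beta\lesssim1$ and $1\leq m\lesssim\beta^{-3/2}$. The failure at $q=1$ for the ball is \cite[Theorem 1.4]{BPFourier}.

For (3), fix $\xi_0\in\Omega$. If $V\leq|T_\xi|\leq2V$, then $V\gtrsim1$, and $M(\xi)\supset cV^{-1}(\Omega-\Omega)$ by John's theorem. So a family of $N$ such tiles is $(\rho,V)$-regular with $\rho=CNV$, and Proposition \ref{weighted} applies to its centers without any tameness assumption. Then \eqref{cluster} with $Z=\R^n$ gives $N^{3/4}\min c_T\lesssim(NV)^{2\epsilon}$. Thus $\sum_{V\leq|T|\leq2V}c_T^q\lesssim V^{2q\epsilon}$ for small $\epsilon$, and we sum \eqref{mixed} over dyadic $V$.
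\end{proof}

\section{Nehari's Theorem and Weak Factorization}\label{sec7}
In this section $\Xi$ is a standard system for $2\Omega$, and $\omega=\omega_{2\Omega}$. We need the necessity of the Besov condition, which is due to Bampouras and Perfekt \cite[Theorem 1.4]{BPBesov}. We include a short proof for our partition of unity.

\begin{lm}\label{nec}
For $2\leq p<\infty$ we have $\sum_\xi\omega(\xi)\|\phi_\xi\|_p^p\lesssim\|\Ha_\phi\|_{S^p}^p$.
\end{lm}
\begin{proof}
Choose $a_\xi\in C_c^\infty(Q^\Omega_{1/8}(\xi/2))$ with $\int a_\xi=1$ and $0\leq a_\xi\lesssim1/\omega(\xi)$. Choose $b_\xi\in C_c^\infty(Q^\Omega_{1/2}(\xi/2))$ with $0\leq b_\xi\leq1$ and $b_\xi=1$ on $Q_{1/4}^\Omega(\xi/2)$. Then $a_\xi*b_\xi=1$ on $\supp\psi_\xi$. For an operator $H$ on $L^2(\Omega)$, put
$$H_\xi(x)=\int H(e_xa_\xi)\,e_xb_\xi,\qquad e_x(\zeta)=e^{2\pi i\langle x,\zeta\rangle}.$$
Then $\|H_\xi\|_\infty\lesssim\|H\|$. If $H$ has a kernel $k\in L^2$, then $\widehat{H_\xi}(\zeta)=\int k(\zeta-u,u)a_\xi(u)b_\xi(\zeta-u)\,du$. The Cauchy-Schwarz inequality and the bounded overlap give $\sum\omega(\xi)\|H_\xi\|_2^2\lesssim\|H\|_{S^2}^2$. By interpolation, $\sum\omega(\xi)\|H_\xi\|_p^p\lesssim\|H\|_{S^p}^p$. For the kernel $\widehat\phi(\zeta+u)$ we have $\widehat{H_\xi}=(a_\xi*b_\xi)\widehat\phi$, so that $\phi_\xi=\psi_\xi(D)H_\xi$ and $\|\phi_\xi\|_p\lesssim\|H_\xi\|_p$.
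\end{proof}

\begin{proof}[Proof of Theorem \ref{nehari}]
The classes $S^p$ increase with $p$, so let $2\leq p<4$ and $q=p'>4/3$. Let $f\in\mathcal F^{-1}C_c^\infty(2\Omega)$. In the sum $\langle f,\phi\rangle=\sum_{\xi,\xi'}\langle f_\xi,\phi_{\xi'}\rangle$, only pairs with intersecting cells contribute, and for these $\omega(\xi)\approx\omega(\xi')$. The set $2\Omega$ is tame by Lemma \ref{tame}. So H\"older's inequality, Theorem \ref{besov} and Lemma \ref{nec} give
$$|\langle f,\phi\rangle|\lesssim\Big(\sum_\xi\omega(\xi)^{1-q}\|f_\xi\|_q^q\Big)^{1/q}\Big(\sum_\xi\omega(\xi)\|\phi_\xi\|_p^p\Big)^{1/p}\lesssim\|f\|_1\|\Ha_\phi\|_{S^p}.$$
By the Hahn-Banach theorem, this functional is represented by some $\widetilde\phi$ with $\|\widetilde\phi\|_\infty\lesssim\|\Ha_\phi\|_{S^p}$. The Fourier transforms of $\phi$ and $\widetilde\phi$ agree on $2\Omega$, and hence $\Ha_\phi=\Ha_{\widetilde\phi}$.
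\end{proof}

For completeness, we show why the exponent $4$ cannot be raised when $\Omega$ is strongly convex and $n\geq2$, a fact due to \cite{BamJFA}. Take $N\approx\delta^{-(n-1)/2}$ points $\xi_i\in\Omega$ at distance $\delta$ from the boundary and at mutual distances at least $C\delta^{1/2}$. Let
$$\phi(x)=\eta(\delta x)^2\sum_ie^{4\pi i\langle\xi_i,x\rangle}.$$
Then $\Ha_\phi$ is a direct sum of $N$ operators acting on disjoint caps. Each has norm $O(1)$ and Hilbert-Schmidt norm $O(N^{1/2})$, so $\|\Ha_\phi\|_{S^p}\lesssim N^{2/p}$ for $p\geq2$. On the other hand, every bounded symbol of $\Ha_\phi$ has norm at least $\|\phi\|_2^2/\|\phi\|_1\gtrsim N^{1/2}$. By the closed graph theorem, Nehari's theorem fails for $S^p$ when $p>4$.

\begin{proof}[Proof of Corollary \ref{factor}]
By \cite[Proposition 5.5]{Bam}, Nehari's theorem for $S^{q'}$ is equivalent to the estimate $\|f\|_{\mathcal W_q(\Omega)}\lesssim\|f\|_1$ on $\PW^1(2\Omega)$. By \cite[Proposition 5.4]{Bam}, $\|f\|_{\mathcal W_q(\Omega)}$ is the infimum of $\|(\|f_j\|_2\|g_j\|_2)_j\|_{\ell^q}$ over all representations $f=\sum f_jg_j$ with orthogonal sequences. Since $q'<4$, the corollary follows from Theorem \ref{nehari}.
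\end{proof}

\end{document}
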